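\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\av}{{\mathbb E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[Ranges and norms of elementary operators]{Ranges and norms of elementary operators: the Fialkow--Loebl problem for arbitrary length}
\author{Claude}
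\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L10; 46L52; 47B47}

\begin{abstract}
Let $\cM$ be a von Neumann algebra, not necessarily a factor, with a semi-finite faithful normal trace $\tau$. To each elementary operator $R:x\mapsto\sum_{i=1}^na_ixb_i$ with $\tau$-measurable coefficients we attach a decreasing function $\mu(R)$, which is controlled by the singular values of the row $(a_i)$ and of the column $(b_i)$. We prove that $R$ maps $\cM$ into a symmetrically normed space $E(\cM,\tau)$ exactly when $\mu(R)\in E(0,\infty)$, and that
\[
\frac cn\norm{\mu(R)}_{E}\le\norm{R}_{\cM\to E(\cM,\tau)}\le2\norm{\mu(R)}_{E}
\]
with an absolute constant $c>0$. The order $1/n$ and the constant $2$ are optimal. For $n=1$ the norm equals $\norm{\mu(R)}_E$; the case of factors is a recent theorem of Huang, Sukochev, Xu and Zhu. The range criterion needs no norm on $E$, and it solves the range inclusion problem for all elementary operators and all two-sided ideals of $B(\cH)$.
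\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background of elementary operators}
An \emph{elementary operator} of length at most $n$ is a map of the form
\begin{equation}\label{R}
R(x)=\sum_{i=1}^na_ixb_i .
\end{equation}
The basic examples are the multiplication operator $S_{a,b}:x\mapsto axb$ and the generalized derivation $x\mapsto ax-xb$. On the algebra $B(\cH)$, with $\cH$ separable, Fong and Sourour \cite{FS} determined when $R$ vanishes and when all its values are compact. Fialkow and Loebl \cite{FL} began the study of the following more general problem.

\begin{question}\label{Q}
For which coefficients does the range of $R$ lie in a given two-sided ideal $\mathscr J$? If $\mathscr J$ is normed, how large is $\norm{R}_{B(\cH)\to\mathscr J}$?
\end{question}

They showed that the range of $S_{a,b}$ lies in $\mathscr J$ precisely when the product $\mu(a)\mu(b)$ of the singular value sequences lies in the sequence space of $\mathscr J$, and they asked whether the norm of $S_{a,b}$ is the norm of this product. Huang, Sukochev, Xu and Zhu \cite[Theorem 1.1]{HSXZ} recently gave an affirmative answer. For a semi-finite \emph{factor} $(\cM,\tau)$, a symmetrically normed function space $E$ and $\tau$-measurable $a,b$, they obtained the corresponding range criterion and the identity
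\begin{equation}\label{old}
\norm{S_{a,b}}_{\cM\to E(\cM,\tau)}=\norm{\mu(a)\mu(b)}_E .
\end{equation}

The results known to us for $n\ge2$ and general ideals concern special coefficients. Range inclusion is understood for generalized derivations \cite{FL}, and when one of the two families of coefficients is linearly independent modulo the compact operators \cite{AF,Ma}. Huang, Pliev, Sukochev and Xu \cite{HPSX} computed the norm of a generalized derivation with $\tau$-compact coefficients, assuming that these are self-adjoint and $\cM$ is an infinite factor, or that they are positive and $\cM$ is properly infinite. We treat Question \ref{Q} with no restriction on the length, the coefficients or the semi-finite algebra.

\subsection{Elementary operators into symmetrically normed operator spaces}
Throughout the paper, $\cM$ is a von Neumann algebra with center $\cZ$ and a semi-finite faithful normal trace $\tau$, and $R$ is given by \eqref{R} with $a_i,b_i$ in the algebra $S(\cM,\tau)$ of $\tau$-measurable operators. For projections $p,q$, write $pRq$ for the map $x\mapsto pR(x)q$ on $\cM$. We define the \emph{singular value function of $R$} by
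\begin{equation}\label{def}
\mu(t;R)=\inf\big\{\|e^\perp Rf^\perp\|_{cb}:\ e,f\in P(\cM),\ e\sim f,\ \tau(e)\le t\big\},\quad t>0.
\end{equation}
Here $\sim$ is Murray--von Neumann equivalence, and the completely bounded norm of a map that does not take $\cM$ into $\cM$ is $\infty$.

This function can be read off from the coefficients. Let $\ba=(a_1,\dots,a_n)$ be their row and $\bb=(b_1,\dots,b_n)^T$ their column. Let $\mu(\ba)$ and $\mu(\bb)$ denote the singular value functions of $(\sum a_ia_i^*)^{1/2}$ and $(\sum b_i^*b_i)^{1/2}$.

\begin{proposition}\label{formula}
Put
\[
h(t)=\inf_{g\in GL_n(\cZ)}\mu(t;\ba g)\,\mu(t;g^{-1}\bb),\quad t>0.
\]
Then $\mu(2t;R)\le h(t)\le\mu(s;R)$ for $0<s<t$. If $\cM$ is a factor, then $\mu(R)=h$ almost everywhere; in particular, $\mu(S_{a,b})=\mu(a)\mu(b)$ almost everywhere.
\end{proposition}

Our main result is the following.

\begin{theorem}\label{main}
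There is an absolute constant $c>0$ with the following property. For every symmetrically normed function space $E$ on $(0,\infty)$, we have $R(\cM)\subseteq E(\cM,\tau)$ if and only if $\mu(R)\in E$. In this case
\begin{equation}\label{twosided}
\frac cn\norm{\mu(R)}_E\le\norm R_{\cM\to E(\cM,\tau)}\le2\norm{\mu(R)}_E ,
\end{equation}
and for $n=1$,
\begin{equation}\label{exact}
\norm{S_{a,b}}_{\cM\to E(\cM,\tau)}=\norm{\mu(S_{a,b})}_E .
\end{equation}
\end{theorem}

On a factor, \eqref{exact} is \eqref{old}. On other algebras \eqref{old} can fail: if $\cM$ is commutative, then $\mu(S_{a,b})=\mu(ab)$. Neither the order $1/n$ nor the constant $2$ in \eqref{twosided} can be improved (Examples \ref{ex:n} and \ref{ex:2}). Moreover, already for $n=2$, no function depending only on $R$ can give an identity like \eqref{exact} in general (Example \ref{ex:no}). We make no attempt to optimise $c$, and \eqref{twosided} does not reproduce the exact values found in \cite{HPSX} for special coefficients.

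\subsection{Elementary operators into quasi-normed spaces and arbitrary ideals}
The range criterion and \eqref{twosided} follow from a pointwise statement, in which a single contraction serves all values of $t$, and hence all spaces $E$.

\begin{theorem}\label{pointwise}
Every contraction $x\in\cM$ satisfies $\mu(2t;R(x))\le\mu(t;R)$ for $t>0$. Conversely, there is a contraction $x_0\in\cM$ such that
\[
\mu(Ct;R)\le Cn\,\mu(t;R(x_0)),\quad t>0,
\]
where $C$ is an absolute constant (one may take $C=10^{22}$).
\end{theorem}

We also obtain the following extension of \cite[Theorem 1.2]{HSXZ}.

\begin{theorem}\label{main2}
Let $E$ be a symmetric function space on $(0,\infty)$, with or without a quasi-norm. Then
\[
R(\cM)\subseteq E(\cM,\tau)\iff\mu(R)\in E\iff h\in E .
\]
If $E$ is symmetrically quasi-normed, then \eqref{twosided} holds with $c$ and $2$ replaced by positive constants depending only on the modulus of concavity of $E$. If the quasi-norm is monotone with respect to logarithmic submajorisation, then \eqref{exact} holds.
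\end{theorem}

Corollary \ref{ideals} states the resulting answer to the first part of Question \ref{Q}.

The model for Theorem \ref{pointwise} is an argument of Flanders \cite{Fl}: a linear space of complex matrices vanishes when compressed to the kernel and the cokernel of an element of maximal rank. We maximise a penalised determinant in place of the rank. This gives, at each scale $t$, a test element that survives small $L_2$-perturbations, and such elements can be combined. The proof of \eqref{exact} follows the plan of \cite{HSXZ}, that is, alignment of spectral projections for the lower bound and uniform submajorisation \cite{KS,Su} for the upper bound. Both steps now have to be carried out over the center.

\section{Preliminaries}
We refer to \cite{DPS,FK,LSZ} for the standard facts in this section.

\subsection{$\tau$-measurable operators}
The projection lattice of $\cM$ is $P(\cM)$, and $e^\perp=\one-e$. For $y\in S(\cM,\tau)$, the left, right and central supports are $l(y)$, $r(y)$ and $c(y)$, and $e^{|y|}$ is the spectral measure of $|y|$. The function $\mu(y)$ is characterised by
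\[
\mu(t;y)\le\lambda\iff\tau\big(e^{|y|}(\lambda,\infty)\big)\le t .
\]
One has $\mu(t;y)=\inf\{\|ye^\perp\|:\tau(e)\le t\}$ and
\begin{equation}\label{sum}
\mu(s+t;y+y')\le\mu(s;y)+\mu(t;y').
\end{equation}
The rank $\rk y=\tau(r(y))=\tau(l(y))$ is subadditive and does not increase under multiplication, and $\mu(t;y)=0$ for $t\ge\rk y$. We abbreviate $L_p(\cM,\tau)$ to $L_p$. By \cite[Theorem 3.4]{DDP},
\begin{equation}\label{mirsky}
\norm{\mu(y)-\mu(y')}_p\le\norm{y-y'}_p,\quad p=1,2 .
\end{equation}

Formula \eqref{R} defines $R$ on all of $S(\cM,\tau)$. We call $e\in P(\cM)$ a \emph{cut-off} if all $e^\perp a_i$ and $b_ie^\perp$ are bounded. There are cut-offs of arbitrarily small trace, so $\mu(t;R)<\infty$ for $t>0$. Any projection above a cut-off is a cut-off.

\subsection{Symmetric spaces}
By a \emph{symmetric function space} we mean a linear subspace $E\subseteq S(0,\infty)$ such that $f\in E$ and $\mu(f')\le\mu(f)$ imply $f'\in E$. It is \emph{symmetrically (quasi-)normed} if it carries a (quasi-)norm with $\norm{f'}_E\le\norm f_E$ for such pairs. Completeness is never assumed. The modulus of concavity $C_E$ is the best constant in the quasi-triangle inequality. We put $E(\cM,\tau)=\{y:\mu(y)\in E\}$ and $\norm y_{E(\cM,\tau)}=\norm{\mu(y)}_E$.

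Let $(D_mf)(t)=f(t/m)$ for $m\in\mathbb N$. This function is equimeasurable with a sum of $m$ disjoint copies of $f$. Hence $D_mE\subseteq E$, with $\norm{D_m}\le m$ in the normed case and $\norm{D_2}\le2C_E$ in the quasi-normed case.

Uniform submajorisation $y\vartriangleleft y'$ means that, for some $m\in\mathbb N$,
\[
\int_{mu}^v\mu(s;y)\,ds\le\int_u^v\mu(s;y')\,ds,\quad0\le mu\le v .
\]
If $E$ is symmetrically normed, $y'\in E(\cM,\tau)$ and $y\vartriangleleft y'$, then $\norm y_{E(\cM,\tau)}\le\norm{y'}_{E(\cM,\tau)}$; see \cite{KS} and \cite[Corollary 3.4.3]{LSZ}.

\subsection{Logarithmic submajorisation and determinants}
Put
\[
\Phi(y)=\tau(\log_+|y|)=\int_0^\infty\log_+\mu(s;y)\,ds\in[0,\infty].
\]
We have $\Phi(y)\le\norm y_2^2$. By \eqref{mirsky}, $\Phi$ is continuous on $L_2$, and
\begin{equation}\label{lip}
\Phi(y+y')\ge\Phi(y)-\norm{y'}_1 .
\end{equation}
Let $L_{\log_+}$ consist of those $y$ for which $\log_+\mu(y)$ is integrable near $0$. It contains $E(\cM,\tau)$ for every symmetrically quasi-normed $E$. For $y,y'\in L_{\log_+}$, one writes $y\prec\prec_{\log}y'$ if $\int_0^t\log\mu(y)\le\int_0^t\log\mu(y')$ for all $t>0$. The Weyl inequality $yy'\prec\prec_{\log}\mu(y)\mu(y')$ \cite[Theorem 4.2]{DDSZ} implies
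\begin{equation}\label{weyl}
\Phi(yy')\le\Phi(y)+\Phi(y').
\end{equation}
We shall use the elementary identities
\begin{equation}\label{legendre}
\begin{split}
\int_0^t\log\mu(s;y)\,ds&=\inf_{\lambda>0}\big(t\log\lambda+\Phi(y/\lambda)\big),\quad y\in L_{\log_+},\\
\int_0^t\mu(s;y)\,ds&=\inf_{\lambda>0}\Big(t\lambda+\lambda\Phi(y/\lambda)+\int_\lambda^\infty\Phi(y/u)\,du\Big).
\end{split}
\end{equation}
In the second one, the last two terms add up to $\tau((|y|-\lambda)_+)$.

For projections $p\sim q$ of finite trace and $y\in pL_2q$, put
\[
\Lambda_q(y)=\int_0^{\tau(q)}\log\mu(s;y)\,ds\le\Phi(y).
\]
After $p$ is identified with $q$, this is $\tau(q)$ times the logarithm of the Fuglede--Kadison determinant of $q\cM q$. The determinant is multiplicative on operators $y$ with $\Phi(y)<\infty$. Each such $y$ affiliated with $q\cM q$ has a Brown measure $\nu$, for which $\log_+|\lambda|$ is integrable and $\Lambda_q(q+\zeta y)=\tau(q)\int\log|1+\zeta\lambda|\,d\nu(\lambda)$; see \cite[Section 2]{HS}. In particular, $\Lambda_q(q+y)=0$ if $y$ is bounded and nilpotent.

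Let $\av_\rho$ denote the mean over the circle $|\zeta|=\rho$. Since $\av_\rho\log|1+\zeta\lambda|=\log_+|\rho\lambda|\ge0$, we get
\begin{equation}\label{subharm}
\av_\rho\Lambda_q(y+\zeta y')\ge\Lambda_q(y)
\end{equation}
whenever $y,y'\in pL_2q$ and $y$ has an inverse in $q\cM p$.

\section{Proof of Theorems \ref{main}, \ref{pointwise} and \ref{main2}}

We first relate $\mu(R)$ to the coefficients. Haagerup's theorem (see \cite{Sm}) says that the completely bounded norm of an elementary operator on $B(\cH)$ is the Haagerup norm of $\sum a_i\otimes b_i$. Equivalently,
\begin{equation}\label{haagerup}
\norm R_{cb}=\inf_{g\in GL_n(\mathbb C)}\norm{\ba g}\|g^{-1}\bb\| .
\end{equation}
For linearly independent $(a_i)$ and $(b_i)$, this form of the Haagerup norm is standard \cite[Section 9.2]{ER}. The general case follows by induction on $n$: if, say, the $a_i$ are dependent, then a change of basis makes $a_n=0$, and a rescaling makes $b_n$ arbitrarily small.

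\begin{proof}[Proof of Proposition \ref{formula}]
Given $g\in GL_n(\cZ)$, choose spectral projections $e,f$ of trace at most $t$ with $\|e^\perp\ba g\|\le\mu(t;\ba g)$ and $\|g^{-1}\bb f^\perp\|\le\mu(t;g^{-1}\bb)$. Since
\[
e^\perp R(x)f^\perp=(e^\perp\ba g)(1_n\otimes x)(g^{-1}\bb f^\perp),
\]
the product of these two numbers bounds $\|e^\perp Rf^\perp\|_{cb}$. Replacing both projections by $e\vee f$, we obtain $\mu(2t;R)\le h(t)$. In a factor we can instead enlarge one of $e,f$ to a projection equivalent to the other, which gives $\mu(t;R)\le h(t)$.

Now let $s<t$ and $\lambda>\mu(s;R)$. There are cut-offs $e,f$ of trace at most $t$ with $\|e^\perp Rf^\perp\|_{cb}<\lambda$. Put $\ba'=e^\perp\ba$ and $\bb'=\bb f^\perp$, and let $\omega$ be a character of $\cZ$. By Halpern's theorem \cite[Theorem 4.7]{Ha}, the closed ideal of $\cM$ generated by $\ker\omega$ is the kernel of an irreducible representation $\pi$. Thus
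\[
\norm{\pi(y)}=\inf\{\norm{zy}:z\in P(\cZ),\ \omega(z)=1\},\quad y\in\cM .
\]
By Kaplansky's density theorem, the elementary operator on $B(\cH_\pi)$ with coefficients $\pi(\ba')$, $\pi(\bb')$ has completely bounded norm less than $\lambda$. So \eqref{haagerup} yields $g_\omega\in GL_n(\mathbb C)$ and $z_\omega\in P(\cZ)$ with $\omega(z_\omega)=1$ and
\[
\|z_\omega\ba'g_\omega\|<\sqrt\lambda,\qquad\|z_\omega g_\omega^{-1}\bb'\|<\sqrt\lambda .
\]
Finitely many $z_\omega$ cover the spectrum of $\cZ$. Making them disjoint and patching the matrices $g_\omega$, we obtain $g\in GL_n(\cZ)$ with $\norm{\ba'g}\|g^{-1}\bb'\|<\lambda$. Hence $h(t)\le\mu(s;R)$. In a factor it follows that $h=\mu(R)$ at every continuity point of $\mu(R)$.
\end{proof}

The next four lemmas prove Theorem \ref{pointwise}. The first one combines the argument behind Timoney's inequality $\norm R_{cb}\le\sqrt n\norm R$ \cite{Ti} with excision of pure states \cite{AAP}.

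\begin{lemma}\label{local}
Let $e$ be a cut-off with $\|e^\perp Re^\perp\|_{cb}>\lambda>0$. There is a non-zero projection $q_0\le e^\perp$ with the following property. For every projection $q\le q_0$ of finite trace, there exist $u\in\cM$ and a projection $p\le e^\perp$ such that
\[
p\sim q,\qquad\norm u_2^2\le\tau(q),\qquad|pR(u)q|\ge\frac{\lambda}{4\sqrt n}\,q .
\]
\end{lemma}

\begin{proof}
We may replace $a_i,b_i$ by $e^\perp a_i,b_ie^\perp$. There exist an integer $m$, a contraction $X\in M_m(\cM)$, an irreducible representation $\pi$ of the $C^*$-algebra $\cM$ and unit vectors $\vec\xi,\vec\eta\in(\pi(e^\perp)\cH_\pi)^m$ such that, with $\pi$ omitted from the notation,
\[
\Big|\sum_i\langle Xb_i\vec\xi,a_i^*\vec\eta\rangle\Big|>\lambda .
\]
Hence the operator $F(\vec\xi,\vec\eta)=\sum_i\langle\,\cdot\,,a_i^*\vec\eta\rangle b_i\vec\xi$ has trace norm greater than $\lambda$. Its rank is at most $n$, so its Hilbert--Schmidt norm exceeds $\lambda/\sqrt n$. Its matrix entries are $F(\xi_k,\eta_l)$, and $\sum_{k,l}\norm{\xi_k}^2\norm{\eta_l}^2=1$. Therefore some unit vectors $\xi,\eta\in\pi(e^\perp)\cH_\pi$ satisfy
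\[
\gamma^2:=\norm{F(\xi,\eta)}_{HS}^2=\sum_{i,j}\varphi(a_ia_j^*)\psi(b_j^*b_i)>\lambda^2/n ,
\]
where $\varphi$ and $\psi$ are the vector states of $\eta$ and $\xi$. They are pure states of $e^\perp\cM e^\perp$.

By \cite[Proposition 3.13.6]{Pe}, the kernel of $\varphi$ is $L+L^*$, where $L=\{y:\varphi(y^*y)=0\}$. Write $a_ia_j^*-\varphi(a_ia_j^*)e^\perp=y_{ij}+(y'_{ij})^*$ with $y_{ij},y'_{ij}\in L$. For $\delta>0$, let $p_1\le e^\perp$ be the spectral projection of $\sum_{i,j}(|y_{ij}|^2+|y'_{ij}|^2)$ for the interval $[0,\delta^2]$, taken in $e^\perp\cM e^\perp$. Then
\[
\varphi(p_1)=1,\qquad\|p_1a_ia_j^*p_1-\varphi(a_ia_j^*)p_1\|\le2\delta .
\]
Choose $q_1\le e^\perp$ in the same way for $\psi$ and the elements $b_j^*b_i$. Since $\pi$ is irreducible and $\pi(p_1),\pi(q_1)\ne0$, the space $p_1\cM q_1$ contains a non-zero partial isometry $v_0$. Put $q_0=v_0^*v_0$.

Given $q\le q_0$ of finite trace, let $v=v_0q$, $p=vv^*$ and $u_0=\sum_ja_j^*vb_j^*$. If $\delta$ was chosen small enough, then
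\[
pR(u_0)q=\sum_{i,j}(pa_ia_j^*p)\,v\,(qb_j^*b_iq)
\]
is within $\gamma^2/2$ of $\gamma^2v$ in norm, for every such $q$. Thus $|pR(u_0)q|\ge\frac12\gamma^2q$ and $\norm{u_0}_2^2=\tau(v^*R(u_0))\le\frac32\gamma^2\tau(q)$. Take $u=u_0/(2\gamma)$.
\end{proof}

The second lemma is the central step. It turns test elements that may have very small supports into one test element at a prescribed scale, stable under perturbation.

We use the Borwein--Preiss variational principle \cite[Theorem 2.6]{BP} in the following form. Let $G$ be continuous and bounded above on a closed ball $B$ of a Hilbert space, and let $t>0$. Then there are $d\in B$, a bounded sequence $(w_j)$ and weights $\theta_j\ge0$ with sum $1$, such that $G(d)\ge\sup_BG-t$ and $d$ maximises $G(x)-\sum_j\theta_j\norm{x-w_j}^2$ on $B$.

\begin{lemma}\label{variational}
Let $T:L_2\to L_2$ be bounded and linear, and let $t>0$. Suppose that for all projections $e\sim f$ with $\tau(e)\le t$ there exist equivalent projections $p'\le e^\perp$, $q'\le f^\perp$ and $u\in L_2$ such that
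\[
0<\tau(q')\le t,\qquad\norm u_2^2\le\tau(q'),\qquad T(u)\in\cM,\qquad|p'T(u)q'|\ge21q' .
\]
Then there exist $d\in L_2$ with $\norm d_2\le3\sqrt t$ and projections $p\le l(T(d))$, $q\le r(T(d))$ of finite trace such that
\[
\mu\big(t/2;\,pT(d+y)q\big)>10^{-4}\quad\text{whenever }\norm y_2\le3\cdot10^{-4}\sqrt t .
\]
\end{lemma}

\begin{proof}
Apply the variational principle to $G(x)=\Phi(T(x))-\norm x_2^2$ on the ball $B=\{x:\norm x_2\le3\sqrt t\}$. We obtain $d\in B$ with
\begin{align}
G(x)&\le G(d)+t&&\text{for all }x\in B,\label{nearmax}\\
\av_1G(d+\zeta u)&\le G(d)+\norm u_2^2&&\text{if }\norm d_2+\norm u_2\le3\sqrt t.\label{second}
\end{align}
Put $Y=T(d)$, $p=e^{|Y^*|}(1,\infty)$, $q=e^{|Y|}(1,\infty)$ and $N=\tau(q)<\infty$. Then $p\sim q$, the operator $Yq=pY$ has an inverse in $q\cM p$, and $\Lambda_q(Yq)=\Phi(Y)$.

{\bf Step 1.} We show that $N>t$. Suppose that $N\le t$. Since $\Phi(Y/2)\ge\Phi(Y)-N\log2$, inequality \eqref{nearmax} with $x=d/2$ gives $\frac34\norm d_2^2\le2t$. So $\norm d_2\le2\sqrt t$.

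Apply the hypothesis with $e=p$ and $f=q$. Put $s=\tau(q')$, $P=p+p'$, $Q=q+q'$ and $W=PT(u)Q$. Then
\[
PT(d+\zeta u)Q=Yq+\zeta W+p'Yq',\qquad\norm{p'Yq'}_1\le s .
\]
By \eqref{lip}, $\Phi(T(d+\zeta u))\ge\Lambda_Q(Yq+\zeta W)-s$. The block diagonal operator $K=Yq+p'Wq'$ has an inverse in $Q\cM P$, and
\begin{align*}
Yq+\zeta W&=(Yq+Wq'+\zeta Wq)(q+\zeta q'),\\
Yq+Wq'&=K(Q+K^{-1}pWq').
\end{align*}
For $|\zeta|=1$, the factor $q+\zeta q'$ is unitary in $Q\cM Q$. The element $K^{-1}pWq'\in q\cM q'$ has square zero. Hence \eqref{subharm} gives
\[
\av_1\Lambda_Q(Yq+\zeta W)\ge\Lambda_Q(Yq+Wq')=\Lambda_Q(K)\ge\Phi(Y)+s\log21 .
\]
Since $\av_1\norm{d+\zeta u}_2^2\le\norm d_2^2+s$ and $\log21>3$, we arrive at
\[
\av_1G(d+\zeta u)\ge G(d)+s(\log21-2)>G(d)+s .
\]
This contradicts \eqref{second}.

{\bf Step 2.} Put $\rho=10^4$. Suppose that $\norm y_2\le3\sqrt t/\rho$ and that $S=pT(d+y)q$ satisfies $\mu(t/2;S)\le1/\rho$. Then $f=e^{|S|}(1/\rho,\infty)\le q$ has trace at most $t/2<N/2$. For $|\zeta|=\rho$, the element $x_\zeta=(d-\zeta y)/2$ lies in $B$, and
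\[
2pT(x_\zeta)q=(1+\zeta)Yq-\zeta Sf-\zeta S(q-f),\qquad\norm{\zeta S(q-f)}_1\le N .
\]
By \eqref{lip},
\[
\Phi(T(x_\zeta))\ge\Lambda_q\big((1+\zeta)Yq-\zeta Sf\big)-N\log2-N/2 .
\]
We factorise
\[
(1+\zeta)Yq-\zeta Sf=\big(Yq+\zeta(Y-S)f\big)\big(f+(1+\zeta)(q-f)\big).
\]
By \eqref{subharm}, the mean of $\Lambda_q$ of the first factor is at least $\Phi(Y)$. For the second factor this mean equals $\tau(q-f)\log\rho\ge\frac N2\log\rho$. Also $\av_\rho\norm{x_\zeta}_2^2\le\norm d_2^2+\frac94t$. Altogether,
\[
\av_\rho G(x_\zeta)\ge G(d)+N\big(\tfrac12\log\rho-\log2-\tfrac12\big)-\tfrac94t .
\]
The expression in brackets exceeds $3.4$ and $N>t$, so this contradicts \eqref{nearmax}.
\end{proof}

Fix $\varepsilon=5\cdot10^{-5}$. Call a pair $(s,\beta)$ of positive numbers \emph{admissible} if there are a contraction $d\in\cM$ with $\norm d_2\le\sqrt{s/n}$ and projections $p,q$ of finite trace, with all $pa_i$ and $b_iq$ bounded, such that
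\begin{equation}\label{adm}
\mu\big(s/4;\,pR(d+y)q\big)\ge\beta\quad\text{whenever }\norm y_2\le\varepsilon\sqrt{s/n}.
\end{equation}
Decreasing $\beta$ preserves admissibility.

\begin{lemma}\label{scale}
If $\mu(3t;R)>0$, then $\big(s,\,10^{-8}n^{-1}\mu(3t;R)\big)$ is admissible for some $s\ge t$.
\end{lemma}

\begin{proof}
Put $\lambda=\mu(3t;R)/2$ and $\kappa=\lambda/(4\sqrt n)$, and fix a cut-off $e_0$ with $\tau(e_0)\le t$. We first find $s\ge t$, projections $p,q\le e_0^\perp$ of finite trace and $d_0\in L_2$ with $\norm{d_0}_2\le3\sqrt s$ such that
\begin{equation}\label{pre}
\mu\big(s/2;\,pR(d_0+y)q\big)\ge\frac{\kappa}{21\cdot10^4}\quad\text{whenever }\norm y_2\le3\cdot10^{-4}\sqrt s .
\end{equation}

Let $e\sim f$ with $\tau(e)\le t$. The cut-off $e_0\vee e\vee f$ has trace at most $3t$, so Lemma \ref{local} applies to it and produces a projection $q_0$. Suppose that, for every such pair $e,f$, the projection $q_0$ has a non-zero subprojection of trace at most $t$. Then $T=21\kappa^{-1}e_0^\perp Re_0^\perp$ satisfies the hypothesis of Lemma \ref{variational}, and \eqref{pre} follows with $s=t$.

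Otherwise, one of the projections $q_0$ dominates a minimal projection $q$ with $t<s:=\tau(q)<\infty$. Take $p$ and $u$ from Lemma \ref{local}. Then $pL_2q=\mathbb Cv$ for a partial isometry $v$. Thus $pR(x)q=\ell(x)v$, where $\ell$ is a bounded functional on $L_2$, and testing on $u$ shows that $\norm\ell\ge\kappa/\sqrt s$. Choose $d_0$ with $\norm{d_0}_2=\sqrt s$ and $\ell(d_0)=\sqrt s\norm\ell$. Then $|\ell(d_0+y)|\ge\kappa/2$ for $\norm y_2\le\sqrt s/2$, and \eqref{pre} holds again.

Now put $d_1=d_0/(6\sqrt n)$ and $d=d_1e^{|d_1|}[0,1]$. Then $d$ is a contraction and $\norm d_2^2\le\norm{d_1}_2^2\le s/(4n)$. Chebyshev's inequality gives $\rk(d_1-d)\le s/(4n)$, so $\rk R(d_1-d)\le s/4$. For $\norm y_2\le\varepsilon\sqrt{s/n}$, we conclude from \eqref{sum} and \eqref{pre} that
\[
\mu\big(s/4;pR(d+y)q\big)\ge\mu\big(s/2;pR(d_1+y)q\big)\ge\frac{\kappa}{126\cdot10^4\sqrt n}\ge\frac{\mu(3t;R)}{10^8n}.\qedhere
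\]
\end{proof}

We next combine different scales. To keep the sum bounded we use a two-sided operator version of damping by products of factors $1-|d_j|$, a device familiar from harmonic analysis (see e.g.\ \cite{BB}).

\begin{lemma}\label{glue}
Let $J\subseteq\mathbb Z$, and let $(s_j,\beta_j)$, $j\in J$, be admissible pairs with $s_k\ge10^{10}s_j$ whenever $j<k$. Then there is a contraction $x_0\in\cM$ such that $\mu(s_k/16;R(x_0))\ge\beta_k$ for all $k\in J$.
\end{lemma}

\begin{proof}
Let $d_j,p_j,q_j$ be as in \eqref{adm}, and put $r_j=\sqrt{s_j/n}$. For $j\notin J$, put $d_j=0$ and $r_j=0$. Then $\sum_{j<k}r_j\le\varepsilon r_k/3$ for $k\in J$.

{\bf Step 1.} Let $u_j=(\one-|d_j^*|)^{1/2}$ and $v_j=(\one-|d_j|)^{1/2}$. These are contractions, and $\norm{\one-u_j}_2,\norm{\one-v_j}_2\le r_j$. Hence the contractions
\[
U_k=\lim_{m\to-\infty}u_mu_{m+1}\cdots u_{k-1},\qquad V_k=\lim_{m\to-\infty}v_{k-1}\cdots v_{m+1}v_m
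\]
exist as limits in $\one+L_2$, and $\norm{\one-U_k}_2,\norm{\one-V_k}_2\le\sum_{j<k}r_j$. The elements $\tilde d_k=U_kd_kV_k$ therefore satisfy
\begin{equation}\label{close}
\|\tilde d_k\|_2\le r_k,\qquad\|\tilde d_k-d_k\|_2\le2\varepsilon r_k/3 .
\end{equation}
Using the polar decomposition $d_k=w_k|d_k|$, write $\tilde d_k=F_kH_k$ with $F_k=U_k|d_k^*|^{1/2}w_k$ and $H_k=|d_k|^{1/2}V_k$. Then
\[
F_kF_k^*=U_kU_k^*-U_{k+1}U_{k+1}^*,\qquad H_k^*H_k=V_k^*V_k-V_{k+1}^*V_{k+1}.
\]
Thus $\sum F_kF_k^*\le\one$ and $\sum H_k^*H_k\le\one$. So, for every $\sigma\in\{-1,1\}^{\mathbb Z}$, the series $x(\sigma)=\sum_k\sigma_k\tilde d_k$ converges strongly to a contraction. Moreover,
\[
\norm{(x(\sigma)-x(\sigma'))y}_2^2\le\sum_j|\sigma_j-\sigma_j'|^2\norm{H_jy}_2^2,\quad y\in L_2 .
\]
Taking $y=b_iq_k$, we see that $\sigma\mapsto p_kR(x(\sigma))q_k$ is continuous from the product topology to $L_2$ for each $k\in J$.

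{\bf Step 2.} Fix $k\in J$ and the signs $\sigma_j$, $j>k$. We claim that $\sigma_k$ can be chosen so that
\begin{equation}\label{good}
\mu\big(s_k/8;\,p_kR(x(\sigma))q_k\big)\ge\beta_k
\end{equation}
for all choices of $\sigma_j$, $j<k$. If not, \eqref{good} fails for two sequences $\sigma^\pm$ which agree for $j>k$ and have $\sigma_k^\pm=\pm1$. By \eqref{close},
\[
\tfrac12\big(x(\sigma^+)-x(\sigma^-)\big)=d_k+y\quad\text{with }\norm y_2\le\varepsilon r_k .
\]
Then \eqref{sum} gives $\mu(s_k/4;p_kR(d_k+y)q_k)<\beta_k$, contrary to \eqref{adm}.

{\bf Step 3.} For $m\in\mathbb N$, put $\sigma_j=1$ for $j>m$ and for $j\notin J$, and choose the other signs by Step 2 in decreasing order of the index. The resulting sequence $\sigma^{(m)}$ satisfies \eqref{good} for all $k\in J$ with $k\le m$. Let $\sigma$ be a limit point of $(\sigma^{(m)})_m$, and put $x_0=x(\sigma)$. By the continuity in Step 1 and \eqref{sum}, we have $\mu(s_k/16;p_kR(x_0)q_k)\ge\beta_k$ for every $k\in J$.
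\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
If $\tau(e),\tau(f)\le t$, then $R(x)-e^\perp R(x)f^\perp$ has rank at most $2t$. This proves the first assertion.

Put $L=10^{10}$. For $m\in\mathbb Z$, let $\omega_m$ be the supremum of all $\beta$ such that $(s,\beta)$ is admissible for some $s\in[L^m,L^{m+1})$, and let $\omega_m=0$ if there are none. By the first assertion, $\omega_m<\infty$.

There is a set $J\subseteq\mathbb Z$ without two consecutive integers such that for each $m$ some $j\in J$ satisfies $|j-m|\le1$ and $\omega_j\ge\omega_m$. Indeed, on a finite interval one repeatedly selects a remaining index with the largest $\omega_j$ and deletes it together with its neighbours. A diagonal argument then gives $J$.

For each $j\in J$ with $\omega_j>0$, choose an admissible pair $(s_j,\omega_j/2)$ with $s_j\in[L^j,L^{j+1})$. Lemma \ref{glue} applies to these pairs and yields $x_0$. Suppose that $\mu(3t;R)>0$. By Lemma \ref{scale}, there is $m$ with $L^{m+1}>t$ and $\omega_m\ge10^{-8}n^{-1}\mu(3t;R)$. The corresponding $j\in J$ has $s_j>t/L^2$. Therefore
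\[
\mu\Big(\frac t{16L^2};R(x_0)\Big)\ge\frac{\omega_j}2\ge\frac{\mu(3t;R)}{2\cdot10^8n}.
\]
Since $48L^2<10^{22}$, the second assertion follows.
\end{proof}

Two more lemmas are needed for \eqref{exact}. Fix $0<\theta<1$ and consider $\tau$-measurable operators of the form
\begin{equation}\label{discrete}
a=\sum_{i\in\mathbb Z}\theta^iA_i,\qquad b=\sum_{j\in\mathbb Z}\theta^jB_j,
\end{equation}
where $(A_i)$ and $(B_j)$ are families of mutually orthogonal projections. A \emph{matching} is a sum $w=\sum_{i,j}w_{ij}$ of partial isometries $w_{ij}\in A_i\cM B_j$ with mutually orthogonal final projections $e_{ij}$ and mutually orthogonal initial projections $f_{ij}$. The unmatched parts are
\[
e_{i\infty}=A_i-\sum_{j\in\mathbb Z}e_{ij},\qquad f_{\infty j}=B_j-\sum_{i\in\mathbb Z}f_{ij}.
\]
We call the matching \emph{monotone} if
\begin{equation}\label{monotone}
c(e_{ij'})\,c(f_{i'j})=0\quad\text{whenever }i<i'\le\infty\text{ and }j<j'\le\infty .
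\end{equation}

\begin{lemma}\label{matching}
A monotone matching exists.
\end{lemma}

\begin{proof}
Monotone matchings on orthogonal central summands can be added. By a maximality argument, it is enough to construct one on some non-zero central summand, and we pass to such summands freely. If $a$ or $b$ vanishes on one of them, take $w=0$ there. So assume that $c(a)=c(b)=\one$.

{\bf Step 1.} Let $P_i=\sum_{k\le i}A_k$ and $Q_j=\sum_{k\le j}B_k$. Their traces tend to $0$ as the index tends to $-\infty$. We claim that, on some non-zero summand, there are indices $i_0,j_0$ and projections $p\sim q$ of finite trace with
\begin{equation}\label{sections}
P_{i_0-1}\le p\le P_{i_0},\qquad Q_{j_0-1}\le q\le Q_{j_0}.
\end{equation}
By semi-finiteness, there is a non-zero $p$ of finite trace as in \eqref{sections}. Pass to $c(p)\cM$, choose a non-zero $q$ in the same way, and pass to $c(q)\cM$. Now $c(p)=c(q)=\one$. By the comparison theorem and symmetry, we may assume that $p\precsim q$. Let $k\le j_0$ be the least index with $p\precsim qQ_k$. On a further non-zero summand, $Q_{k-1}\precsim p\precsim qQ_k$. These projections are finite, so some projection between $Q_{k-1}$ and $qQ_k$ is equivalent to $p$. Taking it as $q$, with $j_0=k$, proves the claim.

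{\bf Step 2.} We match $(A_ip^\perp)_{i\ge i_0}$ with $(B_jq^\perp)_{j\ge j_0}$. Enumerate the pairs $(i,j)$ so that $i+j$ is non-decreasing. At the pair $(i,j)$, use the comparison theorem to choose a partial isometry $w''_{ij}$ between subprojections of the parts of $B_jq^\perp$ and $A_ip^\perp$ not yet used, so that the two remainders are centrally orthogonal. These remainders dominate $f''_{i'j}$ for $i<i'\le\infty$ and $e''_{ij'}$ for $j<j'\le\infty$, respectively. Hence $w''$ satisfies \eqref{monotone}.

{\bf Step 3.} Match $(A_ip)_{i\le i_0}$ with $(B_jq)_{j\le j_0}$ by the same procedure, but with $i+j$ non-increasing, and call the result $w'$. The projections $p-w'w'^*$ and $q-w'^*w'$ are centrally orthogonal. They are also equivalent, because $p\sim q$ are finite. So both vanish. For finite $i<i'$ and $j<j'$, the step at $(i',j')$ gives $c(w'_{i'j})c(w'_{ij'})=0$. Thus $w'$ satisfies \eqref{monotone}.

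Finally, put $w=w'+w''$. If $j<j'$, then $e'_{ij'}$ and $f''_{i'j}$ cannot both be non-zero, since that would require $j'\le j_0\le j$. Likewise, $e''_{ij'}$ and $f'_{i'j}$ cannot both be non-zero if $i<i'$. Therefore $w$ is monotone.
\end{proof}

\begin{lemma}\label{extremal}
Let $a,b$ be as in \eqref{discrete}, and let $w$ be a monotone matching. Then $\mu(awb)=\mu(S_{a,b})$. Every contraction $x\in\cM$ satisfies $axb\vartriangleleft awb$, and also $axb\prec\prec_{\log}awb$ if $awb\in L_{\log_+}$.
\end{lemma}

\begin{proof}
Note that $|awb|=\sum_{i,j\in\mathbb Z}\theta^{i+j}f_{ij}$. Both $w$ and $S_{a,b}$ vanish outside the central projection $c(a)c(b)$, so we may assume that it equals $\one$. For $\lambda>0$, let $e_\lambda$ and $f_\lambda$ be the sums of the $e_{ij}$ and of the $f_{ij}$ over all $i,j\in\mathbb Z$ with $\theta^{i+j}>\lambda$. Then $e_\lambda\sim f_\lambda=e^{|awb|}(\lambda,\infty)$, the projection $e_\lambda$ commutes with $a$, and $f_\lambda$ commutes with $b$.

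{\bf Step 1.} We find central projections $z_k$, $k\in\mathbb N$, with sum $\one$, and numbers $\alpha_k,\beta_k>0$ with $\alpha_k\beta_k=\lambda$, such that in $z_k\cM$
\begin{equation}\label{separate}
ae_\lambda\ge\alpha_ke_\lambda,\quad ae_\lambda^\perp\le\alpha_k,\qquad bf_\lambda\ge\beta_kf_\lambda,\quad bf_\lambda^\perp\le\beta_k .
\end{equation}
Identify $\cZ$ with $L_\infty(\Omega)$. For $\omega\in\Omega$, let $\Gamma_\omega$ be the set of points $(\theta^i,\theta^j)$ such that $\omega$ lies in $c(e_{ij})$ or in $c(f_{ij})$. Here one index may be infinite, and $\theta^\infty=0$. By \eqref{monotone}, for almost every $\omega$ the set $\Gamma_\omega$ is a chain in the coordinatewise order. Since $c(a)=c(b)=\one$, it contains a point with both coordinates positive.

Call a point \emph{high} if the product of its coordinates exceeds $\lambda$, and \emph{low} otherwise. Positive products are powers of $\theta$ and increase strictly along the chain. So $\Gamma_\omega$ has a least high point if it has any high point, and a greatest low point if it has any low point. If both exist, let $(\alpha,\beta)$ be the point with $\alpha\beta=\lambda$ on the segment joining them. If only one exists, its coordinates are positive, and we take $(\alpha,\beta)$ with $\alpha\beta=\lambda$ on the ray from the origin through it. In each case $(\alpha,\beta)$ lies below all high points and above all low points. It is a measurable function of $\omega$ with countably many values, and its level sets give \eqref{separate}.

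{\bf Step 2.} By \eqref{separate}, $\|e_\lambda^\perp S_{a,b}f_\lambda^\perp\|_{cb}\le\lambda$. If $\lambda>\mu(t;awb)$, then $\tau(f_\lambda)\le t$. Hence $\mu(S_{a,b})\le\mu(awb)$.

Conversely, suppose that $e\sim f$, $\tau(e)\le t$ and $\|e^\perp S_{a,b}f^\perp\|_{cb}<\lambda$. Put $p=e_\lambda\wedge e^\perp$ and $q=f_\lambda\wedge f^\perp$. If $p\cM q\ne0$, then some $z_kp\cM q$ contains a non-zero partial isometry $v$. By \eqref{separate}, $v=axb$ for some $x$ with $\norm x\le1/\lambda$. This is impossible, since $v=e^\perp vf^\perp$. So there is a central projection $z$ with $zp=0$ and $z^\perp q=0$. It follows that $ze_\lambda\precsim ze$ and $z^\perp f_\lambda\precsim z^\perp f$, whence
\[
\tau(f_\lambda)=\tau(ze_\lambda)+\tau(z^\perp f_\lambda)\le\tau(ze)+\tau(z^\perp f)=\tau(e)\le t .
\]
Thus $\mu(t;awb)\le\lambda$. This proves that $\mu(awb)=\mu(S_{a,b})$.

{\bf Step 3.} For a contraction $x$, \eqref{weyl} and \eqref{separate} give
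\begin{align*}
\Phi(axb/\lambda)&\le\sum_k\big(\Phi(z_ka/\alpha_k)+\Phi(z_kb/\beta_k)\big)\\
&=\sum_k\sum_{\theta^{i+j}>\lambda}\tau(z_kf_{ij})\log\frac{\theta^{i+j}}\lambda=\Phi(awb/\lambda).
\end{align*}
By \eqref{legendre}, this implies the assertion on $\prec\prec_{\log}$, as well as
\begin{equation}\label{HL}
\int_0^t\mu(s;axb)\,ds\le\int_0^t\mu(s;awb)\,ds,\quad t>0 .
\end{equation}

{\bf Step 4.} To obtain uniform submajorisation, we may pass to $\cM\bar\otimes L_\infty(0,1)$ and so assume that $\cM$ is atomless. Fix $u>0$. Choose projections $f^0_{ij}\le f_{ij}$, $i,j\in\mathbb Z$, carrying the largest values of $|awb|$, so that their sum $f^0$ satisfies
\[
\tau(f^0)\le u,\qquad\mu\big(s;awb(\one-f^0)\big)=\mu(s+u;awb),\quad s>0 .
\]
Put $e^0=wf^0w^*$, $a'=a(\one-e^0)$, $b'=b(\one-f^0)$ and $w'=w(\one-f^0)$. Then $w'$ is a monotone matching for $a',b'$, because none of the projections in \eqref{monotone} has increased. Also $a'w'b'=awb(\one-f^0)$ and $\rk(axb-a'xb')\le2u$. Applying \eqref{HL} to $a',b',w'$, we get, for $v\ge2u$,
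\[
\int_{2u}^v\mu(s;axb)\,ds\le\int_0^{v-2u}\mu(s;a'xb')\,ds\le\int_u^{v}\mu(s;awb)\,ds .
\]
Together with \eqref{HL}, this says that $axb\vartriangleleft awb$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
By Theorem \ref{pointwise},
\begin{equation}\label{dil}
\mu(R(x))\le\norm xD_2\mu(R)\quad(x\in\cM),\qquad\mu(R)\le Cn\,D_C\mu(R(x_0)).
\end{equation}
Symmetric function spaces are invariant under dilations. So $R(\cM)\subseteq E(\cM,\tau)$ is equivalent to $\mu(R)\in E$, and by Proposition \ref{formula} also to $h\in E$. In the normed case, \eqref{dil} gives \eqref{twosided} with $c=C^{-2}$. In the quasi-normed case we use $\norm{D_2}\le2C_E$ and its iterates.

It remains to prove \eqref{exact}. Let $\mu(S_{a,b})\in E$. By polar decomposition, each of the maps $S_{a,b}$ and $S_{|a^*|,|b|}$ is obtained from the other by first applying a complete contraction of $\cM$. They therefore have the same norm and the same singular value function, and we may assume that $a,b\ge0$.

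For $0<\theta<1$, put $a_\theta=\sum_i\theta^ie^a(\theta^{i+1},\theta^i]$, and define $b_\theta$ likewise. These operators commute with $a$ and $b$, respectively, and $\theta a_\theta\le a\le a_\theta$, $\theta b_\theta\le b\le b_\theta$. The same argument shows that
\[
\mu(S_{a,b})\le\mu(S_{a_\theta,b_\theta})\le\theta^{-2}\mu(S_{a,b}),
\]
and that the norms of the two maps from $\cM$ to $E(\cM,\tau)$ satisfy the same inequalities. Letting $\theta\to1$, we see that it suffices to treat $a,b$ of the form \eqref{discrete}.

Let $w$ be a monotone matching, which exists by Lemma \ref{matching}. If $E$ is normed, or if its quasi-norm is monotone with respect to $\prec\prec_{\log}$, then Lemma \ref{extremal} gives
\[
\sup_{\norm x\le1}\norm{axb}_{E(\cM,\tau)}=\norm{awb}_{E(\cM,\tau)}=\norm{\mu(S_{a,b})}_E .\qedhere
\]
\end{proof}

We return to $B(\cH)$, with $\cH$ separable and the standard trace. Singular values are indexed by $k\ge0$.

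\begin{corollary}\label{ideals}
Let $R$ be an elementary operator on $B(\cH)$, and let $\mathscr J$ be a proper two-sided ideal with Calkin sequence space $J$. The range of $R$ lies in $\mathscr J$ if and only if
\[
\Big\{\inf_{g\in GL_n(\mathbb C)}\mu_k(\ba g)\,\mu_k(g^{-1}\bb)\Big\}_{k\ge0}\in J .
\]
Moreover, the ideal generated by the range of $R$ is generated by a single value $R(x_0)$.
\end{corollary}

\begin{proof}
The functions $h$ and $\mu(R)$ are constant on each interval $(k,k+1)$, and they agree there by Proposition \ref{formula}. Calkin spaces are solid and invariant under dilations, so both statements follow from \eqref{dil}.
\end{proof}

The following examples show in what sense Theorem \ref{main} is sharp. We work in $B(\ell_2)$, where $e_{ij}$ now denote the matrix units, $x_{ij}$ the entries of $x$, and $C_p$ the Schatten classes.

\begin{example}\label{ex:n}
The order $1/n$ in \eqref{twosided} is optimal. For $1\le i\le n$, let $a_i=e_{i1}$ and $b_i=\sum_{j=1}^ne_{(i-1)n+j,\,j}$. Then
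\[
R(x)=\sum_{i,j=1}^nx_{1,(i-1)n+j}\,e_{ij}.
\]
Since $\norm{R(x)}_2\le\norm x$ and $\rk R(x)\le n$, we have $\norm R_{B(\ell_2)\to C_1}\le\sqrt n$.

Let $g\in GL_n(\mathbb C)$, and let $\lambda_0\ge\dots\ge\lambda_{n-1}$ be the eigenvalues of $gg^*$. From $a_ia_j^*=e_{ij}$ and $b_i^*b_j=\delta_{ij}\sum_{l=1}^ne_{ll}$, we get
\[
\mu_k(\ba g)^2\mu_k(g^{-1}\bb)^2=\lambda_k\sum_{l=0}^{n-1}\lambda_l^{-1}\ge n-k,\quad0\le k<n .
\]
By Proposition \ref{formula}, $\norm{\mu(R)}_1\ge\sum_{l=1}^n\sqrt l\ge\frac23n^{3/2}$. Hence
\[
\norm R_{B(\ell_2)\to C_1}\le\frac3{2n}\norm{\mu(R)}_1 .
\]
\end{example}

\begin{example}\label{ex:2}
The constant $2$ in \eqref{twosided} is attained with $n=2$. Let
\[
R(x)=e_{11}xe_{11}+e_{21}xe_{12}=x_{11}(e_{11}+e_{22}).
\]
Then $\norm R_{cb}=1$ and $e_{11}^\perp Re_{22}^\perp=0$. So $\mu(R)=\chi_{(0,1)}$, while $\norm R_{B(\ell_2)\to C_1}=2$.
\end{example}

\begin{example}\label{ex:no}
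No other definition of $\mu(R)$ would extend \eqref{exact} to $n=2$. Let
\[
R(x)=e_{11}xe_{11}+e_{21}xe_{22}=x_{11}e_{11}+x_{12}e_{22}.
\]
The norm of $R:B(\ell_2)\to C_p$ equals $1$ for $2\le p\le\infty$ and $\sqrt2$ for $p=1$. If a function $f\ge0$ has $\norm f_2=\norm f_4=\norm f_\infty=1$, then it is the indicator of a set of measure $1$, and so $\norm f_1=1$. Thus no function $f$ satisfies $\norm R_{B(\ell_2)\to C_p}=\norm f_p$ for all $p$.
\end{example}

\begin{rem}
The matrix $g$ in Corollary \ref{ideals} must be allowed to depend on $k$. Let $R(x)=ax+xa$ with $a$ compact, so that $\ba=(a,\one)$ and $\bb=(\one,a)^T$. For every fixed $g$, both $\ba g$ and $g^{-1}\bb$ have a non-compact entry, so $\mu_k(\ba g)\mu_k(g^{-1}\bb)$ is bounded away from $0$. Nevertheless, the range of $R$ lies in the ideal generated by $a$. This dependence on $k$ does not arise for $n=1$, where $g$ is a scalar and cancels.
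\end{rem}

\end{document}
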